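\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\swapnumbers

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\lie{\mathfrak}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\inner[1]{\langle#1\rangle}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\dist{dist}

\begin{document}

\title[Elementary conformal symplectic convexity]{An elementary proof
of the convexity package for conformal symplectic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D20}
\keywords{Conformal symplectic manifolds; moment maps; convexity.}

\begin{abstract}
We prove from first principles the convexity theorem of Chen, Sjamaar,
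and Yang for Hamiltonian actions of Lee type on conformal symplectic
manifolds. The proof rests on one Hessian computation and needs no
symplectic normal form, local convexity theorem, or local-global
principle. An example shows that the openness assertion of the theorem
has to be understood modulo the coadjoint action.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The moment map of a compact connected symplectic manifold has connected
fibres, and its image meets a Weyl chamber in a convex polytope. For
tori this was discovered by Atiyah~\cite{At82} and
Guillemin-Sternberg~\cite{GS82}, and for general compact groups it is
due to Kirwan~\cite{Ki84a,Ki84b}. Later proofs, which also cover proper
moment maps, proceed by a local-global principle~\cite{HNP94}, by
comparison with affine varieties~\cite{Sj98}, or by symplectic
cuts~\cite{LMTW98}.

A (locally) conformal symplectic form is a $2$-form which near every
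point is a positive function times a symplectic form. Moment maps for
such forms were studied by Haller-Rybicki~\cite{HR01}.
Belgun-Goertsches-Petrecca~\cite{BGP18} found that convexity persists
for torus actions of \emph{Lee type}, and
Chen-Sjamaar-Yang~\cite[Theorem~1.1]{CSY19} treated all compact
connected groups. Our aim is to give a simpler proof of their theorem.

\begin{theorem}\label{theorem;main}
Let $(M,\omega,\theta)$ be a connected strict conformal symplectic
manifold. Suppose that a compact connected Lie group $K$ acts on $M$,
and that the action is Hamiltonian and of Lee type with proper moment
map $\Phi\colon M\to\lie{k}^*$. Let $C$ be a closed Weyl chamber, let
$\Delta(M)=\Phi(M)\cap C$, and let $\phi(x)\in\Delta(M)$ be the point
where the coadjoint orbit of $\Phi(x)$ meets $C$.
\begin{enumerate}
\item\label{item;fibres}
The maps $\Phi$ and $\phi$ have connected fibres.
\item\label{item;convex}
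$\Delta(M)$ is a closed convex polyhedral set.
\item\label{item;open}
The map $\phi\colon M\to\Delta(M)$ is open. Equivalently, $\Phi(U)$ is
open in $\Phi(M)$ for every $K$-invariant open subset $U$ of $M$.
\end{enumerate}
\end{theorem}

This differs from the statement printed in~\cite{CSY19} in one respect.
There the map $\Phi\colon M\to\Phi(M)$ itself is said to be open. For a
torus this is the same as~\eqref{item;open}, but in general it is
false, as we show in Section~\ref{section;example}. The argument
of~\cite[\S\,4]{CSY19} concerns the map $\phi$, and what it establishes
is~\eqref{item;open}. The distinction is familiar in symplectic
geometry; see~\cite[\S\,2]{Kn02} and~\cite[\S\,4]{MT03}.

The only general proof of the theorem known to us is that
of~\cite{CSY19}. It makes $\omega$ symplectic near each orbit, quotes
the local convexity theorem~\cite[Theorem~6.5]{Sj98}, projects the
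local cones to a hyperplane, and then quotes the local-global
principle~\cite[Theorem~3.10]{HNP94}. Most of the difficulty lies in
the two quoted theorems, the first of which depends on the
Marle-Guillemin-Sternberg normal form and on invariant theory. We use
neither of them, nor any other convexity theorem. Beyond calculus and
basic Lie theory we need only slices and Sard's theorem.

The proof studies the function $h_a=\frac12\abs{\Phi-a}^2$ for $a$ in
the \emph{interior} of the chamber. For such $a$ a short computation
shows that every critical point is a local minimum or has index at
least $2$. Hence the sublevel sets of $h_a$ are connected and its local
minima are global. Shrinking the sublevel sets
gives~\eqref{item;fibres}. Minimizing $h_a$ on $M$ defines a nearest
point map, which is piecewise an orthogonal projection; this
gives~\eqref{item;convex}. Minimizing $h_a$ on a suitable neighborhood
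of an orbit gives~\eqref{item;open}.

Several of these ideas are old. Deducing connectedness from the absence
of index $1$ goes back to~\cite{At82}, and the roles of local extrema
and of stabilizers to~\cite{GS82}. The closest earlier argument is
Kirwan's. She analyzed the critical points of the norm-square of a
symplectic moment map~\cite{Ki84a} and derived convexity from the
uniqueness of nearest points~\cite{Ki84b}, and our
Proposition~\ref{proposition;hessian} is a conformal analog of part of
that analysis. The link between convexity and nonexpansive nearest
point maps is classical~\cite{Ph57}. What we add is the direct Hessian
computation, which replaces cross-sections, products with coadjoint
orbits, and degenerate Morse theory; the piecewise affine description
of the nearest point map as a route to~\eqref{item;convex}; and the
proof of openness, which we have not seen even in the symplectic case.
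That proof goes from relative equilibria to openness, in the direction
opposite to Montaldi-Tokieda~\cite{MT03}.

Section~\ref{section;preliminary} contains conventions and a lemma on
sublevel sets. The Hessian is computed in
Section~\ref{section;hamilton}, and the theorem is proved in
Section~\ref{section;convex}.

\section{Preliminaries}\label{section;preliminary}

\subsection*{Notation and conventions}

We identify the Lie algebra $\lie{k}$ of $K$ with $\lie{k}^*$ by an
invariant inner product. Thus $C$ lies in the Lie algebra $\lie{t}$ of
a maximal torus $T$, and every point of the interior $C^\circ$ has
centralizer $\lie{t}$ in $\lie{k}$. For $\xi\in\lie{k}$ we put
$\xi_M(x)=\frac{d}{dt}\exp(t\xi)\cdot x|_{t=0}$. Stabilizers are
written $K_m$, $\lie{k}_m$, $\lie{t}_m$.

A closed convex set is \emph{polyhedral} if its intersection with every
cube is a convex polytope (possibly empty). Such a set is an
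intersection of closed halfspaces which is locally finite, in the sense
that finitely many of them suffice in any bounded region. The
\emph{index} of a critical point is the number of negative eigenvalues
of the Hessian, which is allowed to be degenerate. We count the empty
set as connected, and recall that a decreasing intersection of compact
connected sets is connected.

The exponential map of an invariant metric identifies a neighborhood of
$m\in M$ with a ball in $T_mM$, on which $K_m$ acts orthogonally. We
call this a \emph{linear chart}. Let $N$ be the orthogonal complement
of $T_m(K\cdot m)$. A sufficiently small ball $S\subset N$ about $0$ is
a \emph{slice}: the set $K\cdot S$ is a neighborhood of $m$, and for
all $x\in S$ the map
\begin{equation}\label{equation;slice}
\lie{k}_m^\perp\oplus N\longrightarrow T_xM,\qquad
(\nu,w)\longmapsto\nu_M(x)+w
\end{equation}
is an isomorphism. In particular $\lie{k}_x\subseteq\lie{k}_m$. The
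same holds with $T$ in place of $K$. (See \cite[Ch.~2]{DK00}.)

\subsection*{Sublevel sets}

\begin{lemma}\label{lemma;sublevel}
Let $h\colon M\to[0,\infty)$ be a proper smooth function on a connected
manifold. Suppose that every critical point of $h$ is a local minimum
or has index at least $2$. Then all sets $\{h\le c\}$ are connected,
and every local minimum of $h$ is a global minimum.
\end{lemma}

\begin{proof}
Suppose $m$ is not a local minimum and let $c=h(m)$. We claim that $m$
has a neighborhood $U$ such that $U\cap\{h<c\}$ is connected and dense
in $U\cap\{h\le c\}$. This is clear if $m$ is a regular point.
Otherwise we can take a coordinate neighborhood $U=D\times D'$, where
$D$ is a closed $2$-disc and $D'$ a ball, such that $h$ is strictly
concave on every disc $D\times\{z\}$ and $h<c$ on the connected set
$\partial D\times D'$. Every other point of $U$ is joined to
$\partial D\times D'$ by a segment along which $h$ strictly decreases:
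move within its disc in a direction where $dh\le0$. This proves the
claim.

Let $W$ be a component of $\{h<c\}$, for any $c$. A point of
$\overline{W}\setminus W$ lies at level $c$ and is not a local minimum.
The claim therefore shows that $\overline{W}$ is open, as well as
closed, in $\{h\le c\}$.

Now let $x_0$ be a global minimum and $x$ any point. There is a least
$c$ for which $x_0$ and $x$ lie in the same component of $\{h\le c\}$,
because a decreasing intersection of compact connected sets is
connected. If $c=h(x_0)$, then $h(x)=c$ and $x$ is a global minimum. If
$c>h(x_0)$, let $W$ be the component of $x_0$ in $\{h<c\}$. Then
$x\in\overline{W}$ by the previous paragraph, and $x\notin W$ since $c$
is least and $W$ is path connected. So $h(x)=c$ and $x$ is not a local
minimum. In both cases $x$ is connected to $x_0$ within
$\{h\le h(x)\}$, and both assertions follow.
\end{proof}

\section{Hamiltonian actions and the distance function}
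\label{section;hamilton}

A \emph{conformal symplectic structure} consists of a nondegenerate
$2$-form $\omega$ and a closed $1$-form $\theta$ with
$d_\theta\omega=0$, where $d_\theta=d+\theta\wedge{}$. It is
\emph{strict} if $\theta$ is not exact. A $K$-action is
\emph{Hamiltonian} if there is an equivariant map
$\Phi\colon M\to\lie{k}^*$ whose components $\Phi^\xi=\inner{\Phi,\xi}$
satisfy
\begin{equation}\label{equation;moment}
d\Phi^\xi+\Phi^\xi\theta=\iota(\xi_M)\omega.
\end{equation}
It is of \emph{Lee type} if $\theta=\iota(\zeta_M)\omega$ for some
$\zeta\in\lie{k}$, called a \emph{Lee element}. In this section and the
next we assume the hypotheses of Theorem~\ref{theorem;main}.

Along a path $\gamma$ the function $u=\Phi^\xi\circ\gamma$ obeys the
linear equation
\begin{equation}\label{equation;ode}
u'+\theta(\gamma')u=\omega(\xi_M,\gamma').
\end{equation}
So on a path of zeroes of $\xi_M$ the function $\Phi^\xi$ vanishes
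everywhere or nowhere. The facts in the next lemma are known
(see~\cite{BGP18} and~\cite[\S\,3]{CSY19}), and we include their proof.

\begin{lemma}\label{lemma;lee}
There is a central Lee element $\zeta$ with $\Phi^\zeta=1$. The form
$\omega$ is $K$-invariant.
\end{lemma}

\begin{proof}
For any Lee element $\zeta$ the function $u=\Phi^\zeta-1$ satisfies
$du=-u\theta$, so it vanishes everywhere or nowhere. In the second case
$\theta=-d\log\abs{u}$ would be exact. Hence $\Phi^\zeta=1$. By
equivariance this remains true if we replace $\zeta$ by its average
over $K$, which is central, and is a Lee element
by~\eqref{equation;moment}. Then $d\Phi(\zeta_M)=0$ and
$\theta(\zeta_M)=0$, so
$\theta(\xi_M)=-\omega(\xi_M,\zeta_M)=0$ for all $\xi$. By Cartan's
formula the Lie derivative of $\omega$ along $\xi_M$ is now
$d_\theta\iota(\xi_M)\omega+\iota(\xi_M)d_\theta\omega
=d_\theta^2\Phi^\xi=0$.
\end{proof}

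Fix such a $\zeta$. We can then rewrite~\eqref{equation;moment} as
\begin{equation}\label{equation;differential}
d\Phi^\eta=\iota(\eta_M-\Phi^\eta\zeta_M)\omega
\qquad(\eta\in\lie{k}).
\end{equation}
For $x\in M$ define
\begin{align*}
\lie{s}_x&=\{\,\xi\in\lie{t}_x\mid\Phi^\xi(x)=0\,\},\\
E_x&=\{\,v\in\lie{t}\mid v\perp\lie{s}_x,\ \inner{v,\zeta}=1\,\}.
\end{align*}
The affine space $E_x$ contains the $\lie{t}$-component of $\Phi(x)$,
so it is nonempty. Let $\pi_x\colon\lie{t}\to E_x$ be the orthogonal
projection.

\begin{lemma}\label{lemma;finite}
Only finitely many maps $\pi_x$ occur as $x$ ranges over a compact set.
\end{lemma}

\begin{proof}
Since $\lie{s}_x$ is constant on $T$-orbits, it is enough to let $x$
range over a slice at a point $m$ for the $T$-action. Then $\lie{t}_x$
is an intersection of kernels of weights of the $\lie{t}_m$-module $N$,
which leaves finitely many possibilities. For $\xi\in\lie{t}_x$ the
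field $\xi_M$ vanishes on the segment from $m$ to $x$, so
$\lie{s}_x=\lie{t}_x\cap\lie{s}_m$ by~\eqref{equation;ode}.
\end{proof}

The following proposition is the heart of the proof.

\begin{proposition}\label{proposition;hessian}
Let $a\in C^\circ$ and let $m$ be a critical point of
$h_a=\frac12\abs{\Phi-a}^2$.
\begin{enumerate}
\item\label{item;projection}
$\Phi(m)=\pi_m(a)$.
\item\label{item;index}
The point $m$ is a local minimum of $h_a$ or has index at least $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\eqref{item;projection}~Put $b=\Phi(m)$ and
$\xi=b-a-\inner{b,b-a}\zeta$. Then $\Phi^\xi=\inner{\Phi-b,b-a}$, so
\begin{equation}\label{equation;expand}
h_a=h_a(m)+\Phi^\xi+\tfrac12\abs{\Phi-b}^2.
\end{equation}
Both $\Phi^\xi$ and $d\Phi^\xi$ vanish at $m$, whence $\xi_M(m)=0$. By
equivariance $0=[\xi,b]=-[a,b]$. Thus $b\in\lie{t}$ and
$\xi\in\lie{s}_m$. It follows that $b\in E_m$ and that
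$b-a\in\lie{s}_m+\R\zeta$ is normal to $E_m$.

\eqref{item;index}~We work in a linear chart at $m$. Write
$T_mM=V_0\oplus V_1$, where $V_0$ is the kernel and $V_1$ the image of
the skew-symmetric map $v\mapsto\xi v$. By~\eqref{equation;ode} we have
$\Phi^\xi=0$ on $V_0$, so $h_a\ge h_a(m)$ on $V_0$. Since $h_a$ is
$T$-invariant, its differential at every point of $V_0$ annihilates
$V_1$, and its Hessian $B$ at $m$ is $\xi$-invariant with
$B(V_0,V_1)=0$.

We assert that $B$ is nondegenerate on $V_1$.
Differentiating~\eqref{equation;moment} at $m$ shows that the Hessian
of $\Phi^\xi$ is $\omega(\xi v,w)$. Let $v\in T_mM$ and
$\eta=d\Phi(v)$. By~\eqref{equation;expand}
and~\eqref{equation;differential}, for all $w\in T_mM$,
\[
B(v,w)=\omega(\xi v,w)+d\Phi^\eta(w)
=\omega\bigl(\xi v+\eta_M(m)-\inner{b,\eta}\zeta_M(m),w\bigr).
\]
Suppose $v\in V_1$ is $B$-orthogonal to $V_1$, and hence to all of
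$T_mM$. Then $\xi v+\eta_M(m)-\inner{b,\eta}\zeta_M(m)=0$. Applying
$d\Phi$ and using equivariance we get
\[0=[\xi,\eta]+[\eta,b]=-[a,\eta],\]
so $\eta\in\lie{t}$. But $\eta$ lies in
$d\Phi(V_1)\subseteq[\xi,\lie{k}]$, which is orthogonal to $\lie{t}$.
Therefore $\eta=0$, so $\xi v=0$, and so $v=0$, as asserted.

If $B$ is positive definite on $V_1$, then for small $v_0\in V_0$ the
function $v_1\mapsto h_a(v_0+v_1)$ is convex on a fixed small ball in
$V_1$ and has a critical point at $0$. Thus
$h_a(v_0+v_1)\ge h_a(v_0)\ge h_a(m)$, and $m$ is a local minimum. If
not, the sum of the negative eigenspaces of $B$ in $V_1$ is nonzero. It
has even dimension, because $\xi$ acts on it by an invertible
skew-symmetric map.
\end{proof}

\section{Convexity properties of the moment map}\label{section;convex}

Since $\Phi$ is proper, $\Phi(M)$ is closed and each $h_a$ is proper.
Lemma~\ref{lemma;sublevel} and Proposition~\ref{proposition;hessian}
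give the following.

\begin{proposition}\label{proposition;ball}
Let $a\in C^\circ$. The preimage under $\Phi$ of every closed ball in
$\lie{k}$ centred at $a$ is connected. Every critical point of $h_a$
with positive semidefinite Hessian is a global minimum.
\end{proposition}

\subsection*{Connectedness}

\begin{proof}[Proof of Theorem~\ref{theorem;main}\eqref{item;fibres}]
Let $b\in C$ and choose $a_n\in C^\circ$ with $\abs{a_n-b}\le4^{-n}$.
The closed balls with centre $a_n$ and radius $2\cdot4^{-n}$ decrease
to $\{b\}$, and their preimages are compact and connected. Hence
$\Phi^{-1}(b)$ is connected. So are its translates, which are the
remaining fibres of $\Phi$, and so is
$\phi^{-1}(b)=K\cdot\Phi^{-1}(b)$.
\end{proof}

\subsection*{Convexity}

\begin{proof}[Proof of Theorem~\ref{theorem;main}\eqref{item;convex}]
Let $P$ be the intersection of $C$ with a cube in $\lie{t}$ centred at
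the origin. It suffices to show that $\Delta(M)\cap P=\Phi(M)\cap P$ is
a convex polytope.

For $a$ in the interior $P^\circ$ the minimum points of $h_a$ lie in a
compact set independent of $a$. By Lemma~\ref{lemma;finite} and
Proposition~\ref{proposition;hessian}\eqref{item;projection} there are
distinct orthogonal projections $\pi_1,\dots,\pi_l$ onto affine
subspaces of $\lie{t}$, independent of $a$, such that every point of
$\Phi(M)$ nearest to $a$ is one of the $\pi_i(a)$. The nearest points
form a connected set by Proposition~\ref{proposition;ball}, so there is
just one, say $p(a)$. The map $p\colon P^\circ\to\lie{t}$ is
continuous, since it is bounded and a limit of nearest points is a
nearest point.

For each pair $i\ne j$ choose an affine hyperplane containing
$\{\pi_i=\pi_j\}$. These hyperplanes cut $P$ into finitely many convex
polytopes of full dimension, which we call cells. In the interior of a
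cell the $\pi_i(a)$ are distinct, so by continuity $p$ agrees there
with a single $\pi_i$. Each $\pi_i$ is $1$-Lipschitz, and subdividing
segments shows that $p$ is $1$-Lipschitz on $P^\circ$. Hence $p$
extends to a $1$-Lipschitz map on $P$ which is affine on each cell. The
point $p(a)$ is still a nearest point of $\Phi(M)$ to $a$, so
\[\Phi(M)\cap P=\{\,a\in P\mid p(a)=a\,\}.\]
This set is therefore a finite union of convex polytopes. It is also
convex: if $u$ and $v$ are fixed by $p$ and $a$ lies between them, then
$\abs{p(a)-u}\le\abs{a-u}$ and $\abs{p(a)-v}\le\abs{a-v}$, which forces
$p(a)=a$. Thus it is the convex hull of finitely many points.
\end{proof}

\subsection*{Openness}

For a $K$-invariant smooth function $\rho$ on $M$ consider the
$K$-invariant set
\[
R=\{\,x\in M\mid
\text{$d\rho_x=d\Phi^\xi_x$ for some $\xi\in\lie{k}$}\,\}.
\]
In the symplectic case this is the set of relative equilibria of the
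Hamiltonian $\rho$, and the next lemma is well known.

\begin{lemma}\label{lemma;equilibria}
The set $R$ is closed. For every $b\in\lie{k}$ the set
$\rho(R\cap\Phi^{-1}(b))$ has measure zero.
\end{lemma}

\begin{proof}
Define an invariant vector field $X$ by $\iota(X)\omega=d\rho$.
Subtracting a multiple of $\zeta$ from $\xi$ does not change
$d\Phi^\xi$. So by~\eqref{equation;moment} a point $x$ is in $R$ if and
only if
\begin{equation}\label{equation;equilibrium}
X(x)=\xi_M(x)\quad\text{and}\quad\Phi^\xi(x)=0
\end{equation}
for some $\xi\in\lie{k}$. Let $m\in\overline{R}$. Since $R$ is
invariant, there are points $x_n\in R$ in a slice $S\subset N$ at $m$
which converge to $m$. Choose $\xi_n$
satisfying~\eqref{equation;equilibrium} at $x_n$ and write
$\xi_n=\nu_n+\eta_n$ with $\nu_n\in\lie{k}_m^\perp$ and
$\eta_n\in\lie{k}_m$. Then $X(x_n)=(\nu_n)_M(x_n)+\eta_nx_n$. The
isomorphism~\eqref{equation;slice} depends continuously on $x$, so
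$\nu_n\to\nu$ and $\eta_nx_n\to w\in N$, where $X(m)=\nu_M(m)+w$. As
$X(m)$ is fixed by $K_m$, so is its $N$-component $w$. Hence $w$ is
orthogonal to every $\eta_nx_n$, and therefore $w=0$.

If $\Phi^\eta(m)\ne0$ for some $\eta\in\lie{k}_m$, we obtain a solution
of~\eqref{equation;equilibrium} at $m$ by adding a multiple of $\eta$
to $\nu$. Otherwise apply~\eqref{equation;ode} to
$u_n(t)=\Phi^{\eta_n}(tx_n)$ for $0\le t\le1$. We have $u_n(0)=0$, the
coefficient $\theta(x_n)$ is bounded, and the right-hand side
$\omega(t\eta_nx_n,x_n)$ tends uniformly to $0$. Thus
$\Phi^{\nu_n}(x_n)=-u_n(1)\to0$, so $\Phi^\nu(m)=0$. In either case
$m\in R$.

For the second assertion let $f_1,\dots,f_d$ be the coordinates of
$\Phi-b$ in some basis. For $I\subseteq\{1,\dots,d\}$ let $M_I$ be the
submanifold where the $f_i$ with $i\in I$ vanish and have independent
differentials. Given $x\in R\cap\Phi^{-1}(b)$, choose a maximal $I$
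with $x\in M_I$. Then $d\rho_x$ is a combination of the $(df_i)_x$ with
$i\in I$, so $x$ is a critical point of $\rho|_{M_I}$. Now apply Sard's
theorem to each of the finitely many functions $\rho|_{M_I}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem;main}\eqref{item;open}]
The two formulations are equivalent because $\phi(U)=\phi(K\cdot U)$
and $C$ is homeomorphic to $\lie{k}/K$. So let $U$ be an invariant open
set, and let $m\in U$ with $b=\Phi(m)\in C$. We must show that
$\Phi(U)$ contains all points of $\Delta(M)$ near $b$.

Choose an invariant smooth function $\rho$ with compact support in $U$
and $\rho(m)=1$. By Lemma~\ref{lemma;equilibria} there is $c\in(0,1)$
such that the compact set $R\cap\rho^{-1}(c)$ does not meet
$\Phi^{-1}(b)$. Hence for some $\delta>0$ we have
$\abs{\Phi-b}\ge2\delta$ on $R\cap\rho^{-1}(c)$. The set
$Z=\{\rho\ge c\}$ is compact and $m\in Z\subseteq U$.

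Let $a\in C^\circ$ with $\abs{a-b}<\delta$, and let $x$ minimize $h_a$
on $Z$. We claim that $x$ minimizes $h_a$ on $M$. If $\rho(x)>c$, then
$x$ is a local minimum and Proposition~\ref{proposition;ball} applies.
Suppose $\rho(x)=c$. From $h_a(x)\le h_a(m)$ we get
$\abs{\Phi(x)-b}\le2\abs{a-b}<2\delta$, so $x\notin R$. In particular
$d\rho_x\ne0$, and Lagrange's rule gives $(dh_a)_x=\lambda\,d\rho_x$
for some $\lambda$. But $(dh_a)_x=d\Phi^\eta_x$ with $\eta=\Phi(x)-a$,
so $x\notin R$ forces $\lambda=0$. Thus $x$ is a critical point of
$h_a$. The Hessian at $x$ is nonnegative on the halfspace
$\{d\rho_x>0\}$ of directions pointing into $Z$. Being a quadratic
form, it is nonnegative everywhere, and
Proposition~\ref{proposition;ball} applies again.

We have shown that
\[\dist(a,\Phi(Z))=\dist(a,\Phi(M))\]
for all $a\in C^\circ$ with $\abs{a-b}<\delta$. By continuity this
holds for all $a\in C$ with $\abs{a-b}<\delta$. If such an $a$ lies in
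$\Delta(M)$, both sides vanish, and $a\in\Phi(Z)\subseteq\Phi(U)$.
\end{proof}

\begin{remark}
After Lemma~\ref{lemma;lee} we used only that $M$ is connected, that
$\omega$ is invariant and nondegenerate, and that $\Phi$ is a proper
equivariant solution of~\eqref{equation;moment} with $\Phi^\zeta=1$ for
a central $\zeta$. The proof therefore also covers the version for
exact $\theta$ in~\cite[\S\,4]{CSY19}. Taking $\theta=0$, and adjoining
to $K$ a circle which acts trivially with moment map $1$, we recover
the symplectic convexity theorem for proper moment maps, as well as its
extension to non-closed forms by Hu-Wang~\cite{HW25}.
\end{remark}

\section{An example}\label{section;example}

We show that $\Phi\colon M\to\Phi(M)$ need not be open under the
hypotheses of Theorem~\ref{theorem;main}. The example is a compact
conformal version of the angular momentum example
in~\cite[\S\,4]{MT03}.

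Write points of $\C^3$ as $z=x+iy$ with $x$, $y\in\R^3$, and put
$r=\frac12\abs{z}^2$ and $\omega_0=\sum_jdx_j\wedge dy_j$. Let
$K=\mathbf{U}(1)\times\mathbf{SO}(3)$ act by
$(e^{it},g)\cdot z=e^{-it}gz$. With $\lie{k}^*=\R\oplus\R^3$, a moment
map for $\omega_0$ is $(r,x\times y)$. The objects
\[
\omega=\frac{\omega_0}{r},\qquad\theta=\frac{dr}{r},\qquad
\Phi=\Bigl(1,\frac{x\times y}{r}\Bigr)
\]
satisfy $d_\theta\omega=0$ and~\eqref{equation;moment}, and they
descend to the Hopf manifold $M=(\C^3\setminus\{0\})/(z\sim2z)$. The
structure is strict because $\theta$ has period $\log4$. The action is
of Lee type because the first component of $\Phi$ is $1$, and $\Phi$ is
proper because $M$ is compact.

The open set $U=\{x_1\ne0\}$ contains $[e_1]$, and $\Phi([e_1])=(1,0)$.
Since $x\times y$ is orthogonal to $x$, the set $\Phi(U)$ contains no
point $(1,te_1)$ with $t\ne0$. On the other hand
\[
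\Phi([e_2+ise_3])=\Bigl(1,\frac{2s}{1+s^2}\,e_1\Bigr)
\]
tends to $(1,0)$ as $s\to0$. So $\Phi(U)$ is not open in $\Phi(M)$.

\end{document}
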